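\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H^1}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\area}{area}

\title[Bressan's fire problem]{Bressan's fire problem: a lower bound for the critical speed and the optimal barrier at high speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A fire spreads from the unit disc at unit speed, and barriers are built at speed $\sigma$. We prove two results for arbitrary rectifiable barriers, which may be disconnected and may contain arcs that only delay the fire. First, the fire cannot be blocked if $\sigma\le1.7897\ldots$. The best previous bound was $1.6262\ldots$, and Bressan conjectured that the threshold is $2$. Second, for $\sigma\ge19$ we find exactly the least length and the least construction time of a blocking barrier. They are attained by a segment and two logarithmic spirals. To our knowledge this is the first blocking strategy proved to be optimal among all admissible ones. We also show that, for every cost of the form area${}+\kappa\cdot{}$length with $\kappa>0$, no barrier does better than Jordan curves once $\sigma$ is large.
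\end{abstract}

\maketitle

\section{Introduction}

Caponio, Corona and Taha \cite{CCT} study arrival times for velocity laws that model, among other things, wildfires. They work in a framework close to that of Bressan \cite{B07}, but without barriers. The two main questions about barriers are when the fire can be stopped and how to stop it best. Both are open already for the simplest velocity law.

Let $R_0\subset\R^2$ be the open unit disc. A \emph{strategy of speed $\sigma$} is an increasing family $\gamma(t)$, $t\ge0$, of $\HH$-measurable rectifiable sets with $\HH(\gamma(t))\le\sigma t$. A \emph{fire path} is a $1$-Lipschitz map $x\colon[0,t]\to\R^2$ with $x(0)\in R_0$ and $x(s)\notin\gamma(s)$ for all $s$. The \emph{burned region} $R_\infty$ is the set of endpoints of fire paths. The strategy \emph{blocks} the fire if $R_\infty$ is bounded. We write $\len(\gamma)=\sup_t\HH(\gamma(t))$, and $\area(\gamma)$ for the outer Lebesgue measure of $R_\infty$.

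\subsection*{Known results}
Bressan \cite{B07} proved that the fire can be blocked if $\sigma>2$ and cannot be blocked if $\sigma\le1$. He conjectured that $\sigma>2$ is necessary. In 2026 the lower bound was raised to $3/2$ by Schmidt \cite{S}, and then to $1.6262\ldots$ by Bressan and Talamini \cite{BT}. Sharp thresholds are known for Jordan curves \cite{BT} and for single spirals \cite{BZ}.

Optimal strategies exist \cite{BDL}, and optimal barriers are nowhere dense \cite{BC}. Bressan and Wang \cite{BW} found the best barrier \emph{among Jordan curves}. Optimal barriers are expected to be Jordan curves when $\sigma>2$ \cite[\S1.1]{BZ}. Proving that some strategy is optimal among all admissible ones is listed as an open problem in \cite{B13}, and we know of no later solution.

In both questions the difficulty comes from \emph{delaying arcs}, which the fire eventually reaches from both sides. In a related half-plane problem they do lower the required speed \cite{K}.

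\subsection*{New results}
Put
\[
\mu=\max_{x>0}\frac{1-\cos x}{x}=0.72461\ldots,\qquad
\Lambda=\frac4{1+\sqrt{1+\mu^2}}=1.7897\ldots .
\]

\begin{theorem}\label{thm:A}
No strategy of speed $\sigma\le\Lambda$ blocks the fire.
\end{theorem}

For $\sigma>2$ put
\[
c=\frac\sigma2,\qquad k=\sqrt{c^2-1},\qquad \varphi_1=\arcsin\frac1c,\qquad
r_*=\frac{c^2}{k^2}\exp\frac{\pi-\varphi_1}{k}.
\]
Let $\Gamma_*$ be the Jordan curve made of the segment $\{c/k\}\times[-c/k^2,c/k^2]$ and the two spirals $r=(c^2/k^2)\exp((|\theta|-\varphi_1)/k)$, $\varphi_1\le|\theta|\le\pi$. This curve is described in \cite{S} as the best known strategy.

\begin{theorem}\label{thm:B}
\textup{(a)} Let $\sigma\ge19$. Every blocking strategy of speed $\sigma$ satisfies
\[
\len(\gamma)\ge\sigma(r_*-1).
\]
In particular it cannot be completed before time $r_*-1$. Both bounds are attained by $\gamma(t)=\Gamma_*\cap\{|x|\le1+t\}$.

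\textup{(b)} For every $\kappa>0$ there is $\sigma_0$ with the following property. If $\sigma\ge\sigma_0$, the infimum of $\area(\gamma)+\kappa\len(\gamma)$ over all blocking strategies equals the infimum over those whose barrier is a Jordan curve.
\end{theorem}

We do not prove Bressan's conjecture: the range $\Lambda<\sigma\le2$ remains open. So does the bound in Theorem~\ref{thm:B}(a) for $2<\sigma<19$. That bound is a quantitative form of the conjecture, since $r_*\to\infty$ as $\sigma\downarrow2$.

By scaling and comparison, Theorem~\ref{thm:A} applies to any nonempty open initial set and to any velocity sets, convex or not, that contain the disc of radius $\eta_0$ about the origin. Blocking then requires $\sigma>\Lambda\eta_0$. For the two-field law of \cite{CCT} in the Euclidean plane one can take $\eta_0=\inf(\eta-|\widehat Z|-|\widehat W|)$ when this number is positive.

\subsection*{Method}
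As in Schmidt \cite{S}, we count the two sides of each wall separately, and we bound the unburned sides from below by the size of the fire. The proof of Theorem~\ref{thm:A} adds three ideas. We stop at the first time when one connected wall blocks half of all directions. We charge the wall for every extreme ray of the fire that it intercepts. Finally, the rays that are not intercepted force the blocking wall to be long.

For Theorem~\ref{thm:B} we delete all interior walls and symmetrize the outer one. The new curve may need to be built too fast, but a small dilation repairs this. At high speed the dilation costs less than the deleted walls.

\section{Polygonal barriers}

Write $e(\theta)=(\cos\theta,\sin\theta)$, and $|E|$ for the Lebesgue measure of a set of angles or of a plane set. A \emph{polygonal barrier} is a finite union $Z$ of closed segments with $0\notin Z$. We regard it as a plane graph. Let $u(x)\in[0,\infty]$ be the infimum of the lengths of paths from $0$ to $x$ in $\R^2\setminus Z$. Thus the fire now starts at the origin, and reaches the unit circle at time $1$.

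We use the standard description of shortest paths among polygonal obstacles \cite[Ch.~15]{dB}. Minimizing paths converge to polygonal lines whose corners are vertices of $Z$. If $0<u(x)<\infty$, the last piece of such a line is a segment $[v,x]$, where $v$ is a vertex or the origin and $(v,x]$ misses $Z\cup\{0\}$. The set $\{u<\infty\}$ splits into finitely many semialgebraic cells, on each of which $u(x)=d+|x-v|$ for fixed $d$ and $v$.

At a point $z$ of an open edge, $u$ has two one-sided limits
\[
a(z)\le b(z).
\]
Along an edge, each of $a,b$ is either identically infinite or $1$-Lipschitz. Primes denote their derivatives in arclength. The length of wall reached by time $t$ is
\[
C(t)=\HH\{a\le t\}.
\]

\begin{lemma}\label{lem:detour}
Let $p,q$ lie in the same component of the complement of a finite union of segments $Z$. Their distance in that complement is at most $|p-q|$ plus the total length of the components of $Z$ that meet $[p,q]$.
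\end{lemma}

\begin{proof}
Follow $[p,q]$ until it meets a component $Z_1$. The points $p,q$ lie in the same face of $Z_1$. The boundary of this face is one closed walk, of length at most $2\HH(Z_1)$, and a thin collar of the walk misses $Z$. Follow the collar the shorter way round to the last point of $Z_1$ on $[p,q]$. Then repeat.
\end{proof}

The next lemma reduces both theorems to polygonal barriers. It is proved in Section~\ref{sec:approx}.

\begin{lemma}\label{lem:approx}
Let $\gamma$ be a blocking strategy of speed $\sigma$. There is $M>0$ such that for all $T>1$ and $\eps>0$ there is a polygonal barrier $Z\subset\{|x|\ge1\}$ with
\begin{enumerate}
\item[(i)] $C(t)\le\sigma(t-1)+\eps$ for all $t\ge1$;
\item[(ii)] $\HH(Z)\le\len(\gamma)+\eps$;
\item[(iii)] $\{u<T\}\subset\{|x|\le M\}$ and $|\{u<T\}|\le\area(\gamma)+\eps$.
\end{enumerate}
\end{lemma}

\section{Proof of Theorem~\ref{thm:A}}

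Fix a polygonal barrier $Z\subset\{|x|\ge1\}$. For $t>0$ define
\[
K_t=\overline{\{u<t\}},\qquad h(\theta,t)=\max_{x\in K_t}x\cdot e(\theta),\qquad w(t)=h(0,t)+h(\pi,t).
\]
Thus $w(t)$ is the horizontal width of the fire. Let $F(\theta,t)\subset K_t$ be the set where the maximum is attained. For $s<t$, every point of $K_t$ is within distance $t-s$ of $K_s$. Hence $h(\theta,\cdot)$ is nondecreasing and $1$-Lipschitz.

Call $\theta$ \emph{live} at time $t$ if $F(\theta,t)$ contains a point outside $Z$, and \emph{blocked} if it contains a point of $Z$. Let $\LL(t)$ be the set of live directions. Every direction is live or blocked. At most countably many are both, since such a direction is normal to an edge of the convex hull of $K_t$. If $\theta$ is live at time $t$, then $h(\theta,\cdot)$ has right derivative $1$ at $t$.

\subsection{The ends of the front}
Let $n(t)=\#\{a=t\}+\#\{b=t\}$. The area formula gives
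\begin{equation}\label{eq:n}
\int_0^Tn(t)\,dt=\int_{\{a\le T\}}|a'|\,d\HH+\int_{\{b\le T\}}|b'|\,d\HH\le2C(T).
\end{equation}

Call $t$ \emph{regular} if it has two properties. First, $t$ is not a limit value of $u$ at a vertex. Second, whenever $u$ has limit $t$ at a point $z$ from one side of an edge, the level set $\{u=t\}$ on that side is, near $z$, a single arc ending at $z$. By the cell decomposition, all but finitely many $t$ are regular.

The set $K_t$ is the closure of a bounded connected open semialgebraic set. It is therefore a locally connected continuum without cut points. So the boundary $J_t$ of the unbounded component of its complement is a Jordan curve \cite[\S61]{Kur}. Call a regular time $t$ \emph{critical} if $J_t\cap Z$ is nonempty and connected and the blocked directions contain a closed half circle.

\begin{lemma}\label{lem:cases}
At a regular time $t$ that is not critical, one of the following holds.
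\begin{enumerate}
\item[(A)] All directions are live.
\item[(B)] $n(t)\ge2$, and $\LL(t)$ contains a closed half circle.
\item[(C)] $n(t)\ge4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every set $F(\theta,t)$ lies in $J_t$. If $J_t\cap Z=\emptyset$, then (A) holds. If $J_t\subset Z$, then $t$ is critical. Otherwise $J_t\cap Z$ has $m\ge1$ components, and $J_t\setminus Z$ consists of $m$ open arcs of $\{u=t\}$. By regularity, their $2m$ ends give distinct pairs (point of an open edge, side) at which $u$ has limit $t$. So $n(t)\ge2m$, and (C) holds if $m\ge2$.

Let $m=1$. The points that a Jordan curve shares with the boundary of its convex hull occur in the same cyclic order on both curves. The rest of the boundary of the hull consists of segments joining such points. As $J_t\cap Z$ is an arc or a point, the blocked directions are the outer normals along one closed arc of the boundary of the hull, or there are none. They thus form a closed arc of the circle, possibly empty. Since $t$ is not critical, this arc has length less than $\pi$. This gives (B).
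\end{proof}

\subsection{Rays that are intercepted}
Fix $T>0$. For $s\le T$ let $X(s)$ be the set of directions that are live at time $s$ but not at every time in $[s,T]$.

\begin{lemma}\label{lem:sweep}
$\displaystyle\int_0^T|X(s)|\,ds\le\int_{\{a\le T\}}\sqrt{1-a'^2}\,d\HH$.
\end{lemma}

\begin{proof}
All sets below are semialgebraic, with directions viewed as unit vectors, and hence measurable. We discard the finitely many directions of lines through two points that are vertices or the origin.

Let $\theta\in X(s)$ and $x\in F(\theta,s)\setminus Z$. Then $u(x)=s$. Let $[v,x]$ be the last piece of a shortest path to $x$. Near $x$, the set $K_s$ contains the disc with centre $v$ and radius $|x-v|$. Since $x$ is a maximizer, $x-v$ points in the direction $e(\theta)$.

Continue along this ray. Until it meets $Z$, the point $x+(t-s)e(\theta)$ lies in $K_t$. It lies in $F(\theta,t)$ because $h$ is $1$-Lipschitz in time, and so $\theta$ stays live. The ray must therefore meet $Z$. Let $z$ be the first point where it does, and put $s'=s+|z-x|$. Then $s'\le T$ and $z\in K_{s'}$, while $z\cdot e(\theta)>h(\theta,t)$ for $t<s'$. Hence $a(z)=s'$.

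The point $z=z_v(\theta)$ is determined by $v$ and $\theta$, and $s$ lies in the interval $[a(z)-|z-v|,\,a(z)]$. Let $\Theta_v$ be the set of directions that arise in this way with a given $v$, for some $s$. By Fubini's theorem,
\begin{equation}\label{eq:fub}
\int_0^T|X(s)|\,ds\le\sum_v\int_{\Theta_v}|z_v(\theta)-v|\,d\theta .
\end{equation}

Let $\tau$ be the unit tangent of the edge at $z$. For $y$ on that edge near $z$ we have $a(y)>s$, so
\[
y\cdot e(\theta)\le h(\theta,a(y))\le h(\theta,s)+a(y)-s=z\cdot e(\theta)+a(y)-a(z).
\]
Hence $a'(z)=\tau\cdot e(\theta)$ wherever $a'$ exists. In polar coordinates about $v$ this gives
\[
|z-v|\,d\theta=\sqrt{1-a'(z)^2}\,d\HH(z).
\]

It remains to see that a point $z$ occurs in \eqref{eq:fub} for at most one pair $(v,\theta)$. Suppose it occurs with two directions $\theta\ne\tilde\theta$. For small $d>0$, the point $z-d\,e(\theta)$ belongs to $F(\theta,a(z)-d)$. But $z-d\,e(\tilde\theta)$ lies in $K_{a(z)-d}$ and has a larger component along $e(\theta)$, which is impossible. So $z$ determines $\theta$. Then $v$ is the first point of $Z\cup\{0\}$ on the open ray from $z$ in the direction $-e(\theta)$.
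\end{proof}

\subsection{Rays that survive}
For $s\le T$ put
\[
\Sigma(s)=\{\theta\in[0,\pi]:h(\theta,T)-h(\theta,s)=T-s\}.
\]
This set is closed and increases with $s$. Define
\[
\alpha(s)=\min\Sigma(s),\qquad\beta(s)=\pi-\max\Sigma(s),\qquad g(s)=\cos\alpha(s)+\cos\beta(s),
\]
with $(\alpha,\beta)=(\pi,0)$ when $\Sigma(s)$ is empty. Then $g$ is nonnegative and nondecreasing, and
\begin{equation}\label{eq:Sigma}
|\Sigma(s)|\le\pi-\alpha(s)-\beta(s).
\end{equation}

\begin{lemma}\label{lem:width}
$\displaystyle w(T)\ge\int_0^Tg(s)\,ds$.
\end{lemma}

\begin{proof}
We first note a monotonicity property:
\begin{equation}\label{eq:mono}
x\in F(\theta,s),\quad y\in F(\theta',s),\quad0\le\theta<\theta'\le\pi\quad\Longrightarrow\quad(x-y)\cdot e(0)\ge0 .
\end{equation}
This is clear if $\theta=0$. Otherwise it follows from $(x-y)\cdot e(\theta)\ge0\ge(x-y)\cdot e(\theta')$ and the identity $\sin(\theta'-\theta)\,e(0)=\sin\theta'\,e(\theta)-\sin\theta\,e(\theta')$.

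Take $s_0<\dots<s_m=T$ with $g(s_0)>0$. Put $\Delta_j=s_{j+1}-s_j$ and $\theta_j=\alpha(s_j)$. The angles $\theta_j$ are nonincreasing. We choose points backwards in time, starting with any $y_m\in F(\theta_{m-1},T)$.

Suppose $y_{j+1}\in F(\theta_j,s_{j+1})$ is given. It is within distance $\Delta_j$ of $K_{s_j}$, and $h(\theta_j,\cdot)$ grows by exactly $\Delta_j$ on $[s_j,s_{j+1}]$. This forces
\[
x_j:=y_{j+1}-\Delta_je(\theta_j)\in F(\theta_j,s_j).
\]
If $j\ge1$, choose $y_j\in F(\theta_{j-1},s_j)$, taking $y_j=x_j$ when $\theta_{j-1}=\theta_j$. By \eqref{eq:mono}, $(x_j-y_j)\cdot e(0)\ge0$. Summing, we get
\[
h(0,T)\ge y_m\cdot e(0)\ge x_0\cdot e(0)+\sum_j\Delta_j\cos\alpha(s_j).
\]
By symmetry there is $\tilde x_0\in F(\pi-\beta(s_0),s_0)$ with
\[
h(\pi,T)\ge-\tilde x_0\cdot e(0)+\sum_j\Delta_j\cos\beta(s_j).
\]
Since $g(s_0)>0$, we have $\alpha(s_0)<\pi-\beta(s_0)$. So $(x_0-\tilde x_0)\cdot e(0)\ge0$ by \eqref{eq:mono}. Adding the two bounds gives $w(T)\ge\sum_jg(s_j)\Delta_j$. The supremum of these sums is $\int_0^Tg$.
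\end{proof}

\subsection{The main estimate}

\begin{proposition}\label{prop:main}
If $C(t)\le\Lambda(t-\frac12)$ for all $t\ge1$, then there is no critical time, and $w(t)\ge(2-\Lambda)t$ for all $t>0$.
\end{proposition}

\begin{proof}
Suppose that critical times exist, and choose one, $T$, within $\frac14$ of their infimum. Then $T\ge1$. Rotate the plane so that all directions in $[\pi,2\pi]$ are blocked at time $T$.

The connected set $J_T\cap Z$ meets both $F(0,T)$ and $F(\pi,T)$, so its length is at least $w(T)$. At all but finitely many of its points we have $a\le T<b$. Indeed, a point with $b<T$ is interior to $K_T$, and $b=T$ holds at only finitely many points. Therefore
\[
C(T)=\HH\{b\le T\}+\HH\{a\le T<b\}\ge\int_{\{b\le T\}}|b'|\,d\HH+w(T).
\]
By the Cauchy--Schwarz inequality,
\[
\sqrt{1+\mu^2}\;C(T)\ge\int_{\{a\le T\}}\Bigl(|a'|+\mu\sqrt{1-a'^2}\Bigr)d\HH .
\]
Add these two inequalities and use \eqref{eq:n} and Lemmas~\ref{lem:sweep} and~\ref{lem:width}. The result is
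\begin{equation}\label{eq:main}
\frac4\Lambda\,C(T)\ge\int_0^T\bigl(n(s)+\mu|X(s)|+g(s)\bigr)\,ds .
\end{equation}

The integrand is nonnegative. We claim that it is at least $4$ at every regular $s<T-\frac14$. Such an $s$ is not critical, so Lemma~\ref{lem:cases} applies. In case (C) there is nothing to prove.

For the other cases, consider a direction $\theta\in\LL(s)\setminus X(s)$. It is live throughout $[s,T]$, so $h(\theta,T)-h(\theta,s)=T-s$. It is live at time $T$, so it lies in $[0,\pi]$, with at most countably many exceptions. By \eqref{eq:Sigma},
\[
|X(s)|\ge|\LL(s)|-|\Sigma(s)|\ge|\LL(s)|-\pi+\alpha(s)+\beta(s).
\]
By the definition of $\mu$, we have $\mu x+\cos x\ge1$ for all $x\ge0$. Hence
\[
\mu|X(s)|+g(s)\ge2+\mu\bigl(|\LL(s)|-\pi\bigr).
\]
In case (B) the right side is at least $2$, and $n(s)\ge2$. In case (A) it equals $2+\mu\pi\ge4$. This proves the claim.

Now \eqref{eq:main} gives $C(T)\ge\Lambda(T-\frac14)$, contrary to the hypothesis. So there is no critical time.

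Lemma~\ref{lem:cases} therefore applies at almost every time. We have $w'=2$ in case (A) and $w'\ge1$ in case (B). In all three cases $w'+n/2\ge2$. Integrating and using \eqref{eq:n}, we get $w(t)\ge2t-C(t)\ge(2-\Lambda)t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose a strategy of speed $\sigma\le\Lambda$ blocks the fire. Apply Lemma~\ref{lem:approx} with $\eps=\frac12$ and $T>\max\{1,2M/(2-\Lambda)\}$. By (i), Proposition~\ref{prop:main} applies and gives $w(T)>2M$. This contradicts (iii).
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}

\subsection{Symmetric curves}
Let $1\le r_0<r_1$. Let $\varphi\colon[r_0,r_1]\to[0,\pi]$ be absolutely continuous and nondecreasing, equal to $0$ only at $r_0$ and to $\pi$ only at $r_1$. We call the Jordan curve $\{re(\pm\varphi(r)):r_0\le r\le r_1\}$ a \emph{symmetric curve}. Its length inside the circle of radius $r\in[r_0,r_1]$ is
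\[
\ell(r)=2\int_{r_0}^r\sqrt{1+s^2\varphi'(s)^2}\,ds .
\]
Call the curve \emph{feasible} if $\ell(r)\le\sigma(r-1)$ on $[r_0,r_1]$. In that case its intersections with the discs $\{|x|\le1+t\}$ form a strategy of speed $\sigma$. Every fire path satisfies $|x(t)|<1+t$, so this strategy confines the fire to the inside of the curve.

\begin{lemma}\label{lem:1d}
Let $\sigma>2$. Every feasible symmetric curve has length at least $\sigma(r_*-1)$. The curve $\Gamma_*$ is feasible and has exactly this length.
\end{lemma}

\begin{proof}
Put $Y=\ell/2+c-r/c$. Feasibility gives $Y\le rk^2/c$. By the Cauchy--Schwarz inequality, $\ell'/2\ge1/c+(k/c)\,r\varphi'$. Hence
\[
Y'\ge\frac kc\,r\varphi'\ge\frac{Y\varphi'}k,
\]
so $Y\exp(-\varphi/k)$ is nondecreasing. At a radius where $\varphi=\varphi_1$, the curve is at distance $r/c$ from the axis on which it started. There $\ell/2\ge r/c$, that is, $Y\ge c$. Thus $Y(r_1)\ge c\exp((\pi-\varphi_1)/k)$.

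Feasibility also gives $r_1\ge(\ell(r_1)/2+c)/c$. Therefore $Y(r_1)\le(\ell(r_1)/2+c)k^2/c^2$. The two bounds yield $\ell(r_1)/2+c\ge cr_*$, which is the first claim.

On the segment of $\Gamma_*$ we have $\ell/2=\sqrt{r^2-c^2/k^2}$, and
\[
c^2(r-1)^2-(r^2-c^2/k^2)=k^2(r-c^2/k^2)^2\ge0 .
\]
Equality holds at the ends of the segment. On the spirals $\ell'/2=c$. So $\ell(r)=\sigma(r-1)$ there, up to $r=r_*$.
\end{proof}

\subsection{Removing the interior walls}
Let $Z\subset\{|x|\ge1\}$ be a polygonal barrier for which $\Omega=\{u<\infty\}$ is bounded. Let $J\subset Z$ be the boundary of the unbounded component of $\R^2\setminus\overline\Omega$. It is a Jordan polygon, and $\Omega$ lies on the inner side of each of its edges. Put $D=\HH(Z\setminus J)$.

\begin{proposition}\label{prop:sym}
There is a symmetric curve of length at most $\HH(J)$, enclosing no more area than $J$, such that
\[
\ell(r)\le C(r)+(1+r)D\qquad(r_0\le r\le r_1).
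\]
\end{proposition}

\begin{proof}
Let $\rho(\theta)$ be the distance from $0$ to the first point of $J$ in the direction $\theta$. Put $\varphi(r)=\frac12|\{\rho\le r\}|$, and let $(r_0,r_1)$ be the interval where $0<\varphi<\pi$. Since $J$ is a polygon, $\varphi$ is absolutely continuous. The symmetric curve it defines encloses the area $\frac12\int\rho^2\,d\theta$, which is at most the area inside $J$.

\emph{Total length.} For $z\in J$ with $|z|=s$, let $q_z=s|d\theta/ds|$ along $J$. For almost every $s\in(r_0,r_1)$ there are at least two such points, and $\sum q_z\ge2s\varphi'(s)$. By the triangle inequality in $\R^2$,
\[
\HH(J)\ge\int_{r_0}^{r_1}\sum_{z\in J,\,|z|=s}\sqrt{1+q_z^2}\,ds\ge\int_{r_0}^{r_1}\sqrt{4+4s^2\varphi'^2}\,ds=\ell(r_1).
\]

\emph{Ends of the front on $J$.} Let $m(s)=\#\{z\in J:a(z)=s\}$. We claim that
\begin{equation}\label{eq:m}
\int_{r_0}^{r_1}(2-m(s))_+\,ds\le2D .
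\end{equation}
Let $Z_0$ be the component of $Z$ containing $J$, and put $D_0=\HH(Z_0\setminus J)$. Consider the boundary walk of the face of $Z_0$ that contains $0$. It runs once along $J$ and at most twice along each other edge of $Z_0$. A thin collar of the walk is connected and meets $\Omega$, so it lies in $\Omega$. The one-sided limits of $u$ thus define a $1$-Lipschitz function on this closed walk.

The maximum of this function is at least $r_1$, because $u(x)\ge|x|$. Its minimum is at most $r_0+D-D_0$. To see this, apply Lemma~\ref{lem:detour} to the segment from $0$ to a point just short of the nearest point of $Z_0$. Every value in $(r_0+D-D_0,r_1)$ is therefore taken at least twice. The part of the walk off $J$ has length at most $2D_0$, so the number of times a value is taken there has integral at most $2D_0$. The left side of \eqref{eq:m} is thus at most $2(D-D_0)+2D_0$.

\emph{Length up to radius $r$.} Call $z=\rho(\theta)e(\theta)$ \emph{lit} if $[0,z)$ misses $Z$. Let $2\psi(r)$ be the measure of the set of $\theta$ for which $\rho(\theta)\le r$ and $\rho(\theta)e(\theta)$ is not lit. In these directions the first point of $Z$ belongs to $Z\setminus J$ and has $a\le r$. Radial projection onto the unit circle is $1$-Lipschitz on $\{|x|\ge1\}$. Hence
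\[
2\psi(r)\le D_r:=\HH(\{a\le r\}\setminus J)\le D .
\]

For $z\in J$ write $1/|a'(z)|=\sqrt{1+p_z^2}$ with $p_z\ge0$. At lit points $a(z)=|z|$, so $p_z=q_z$ at almost all of them. The lit points at radius $s$ satisfy $\sum q_z=2s(\varphi'-\psi')$. For almost every $s\in(r_0,r_1)$ it follows that
\[
\sum_{z\in J,\,a(z)=s}\frac1{|a'(z)|}\ge\sqrt{m^2+4s^2(\varphi'-\psi')^2}\ge\ell'(s)-(2-m)_+-2s\psi' .
\]
Integrate over $(r_0,r)$, using the area formula and \eqref{eq:m}. We obtain
\[
C(r)-D_r\ge\ell(r)-2D-2r\psi(r)\ge\ell(r)-2D-rD_r .
\]
Thus $\ell(r)\le C(r)+2D+(r-1)D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\gamma$ be a blocking strategy of finite length. Take $Z$ from Lemma~\ref{lem:approx}, with $\eps<1$ and $T>M+\len(\gamma)+2$. By Lemma~\ref{lem:detour}, $u\le M+\HH(Z)<T-1$ on $\{u<T\}$. As $\Omega$ is connected, $\Omega=\{u<T\}$. So $\Omega$ is bounded and Proposition~\ref{prop:sym} applies.

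Put
\[
\bar r=1+\HH(J)/\sigma,\qquad\delta=\eps+(1+\bar r)D .
\]
For $r\ge\bar r$ we have $\ell(r)\le\HH(J)\le\sigma(r-1)$. For $r\le\bar r$ we use the proposition and Lemma~\ref{lem:approx}(i). In both cases $\ell(r)\le\sigma(r-1)+\delta$. If $\delta<\sigma$, dilate the symmetric curve by $\lambda=(1-\delta/\sigma)^{-1}$. The dilated curve is feasible, because
\[
\lambda\,\ell(r/\lambda)\le\sigma r-\lambda(\sigma-\delta)=\sigma(r-1).
\]

(a) Lemma~\ref{lem:1d} gives $\HH(J)\ge(\sigma-\delta)(r_*-1)$. This is also trivially true if $\delta\ge\sigma$. Suppose $\len(\gamma)<\sigma(r_*-1)$. For small $\eps$ we then have $\bar r\le r_*$, and so
\[
\len(\gamma)+\eps\ge\HH(J)+D\ge(\sigma-\eps)(r_*-1)+(2-r_*^2)D .
\]
For $\sigma\ge19$ we have $k^2\ge89.25$, so
\[
r_*\le(1+k^{-2})\exp(\pi/k)<1.411<\sqrt2 .
\]
The term containing $D$ is therefore nonnegative, and letting $\eps\to0$ gives a contradiction. A strategy completed at time $t$ has length at most $\sigma t$, so the bound on time follows. Lemma~\ref{lem:1d} shows that $\Gamma_*$ attains both bounds.

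(b) As $\sigma\to\infty$ we have $r_*\to1$ and $\sigma(r_*-1)\to2\pi$. The cost of $\Gamma_*$ thus tends to $\pi+2\pi\kappa$. We may assume that $\gamma$ costs no more than $\Gamma_*$. Since $|\Omega|\ge\pi$ and $\HH(J)\ge2\pi$, for all $\sigma\ge\sigma_0(\kappa)$ and all small $\eps$ we have
\[
D\le\min\{1,\kappa/2\},\quad|\Omega|\le4,\quad\HH(J)\le7,\quad\delta\le\eps+3D,\quad\lambda^2\le1+3\delta/\sigma .
\]
The part of the inside of $J$ not covered by $\overline\Omega$ has perimeter at most $D$. By the isoperimetric inequality its area is at most $D^2$. So the dilated curve costs at most
\[
\lambda^2\bigl(|\Omega|+D^2+\kappa\HH(J)\bigr)\le|\Omega|+\kappa\HH(Z)-\frac\kappa2D+\frac{3(\eps+3D)}\sigma(5+7\kappa).
\]
Enlarge $\sigma_0$ so that $9(5+7\kappa)/\sigma_0\le\kappa/2$. The right side is then at most $\area(\gamma)+\kappa\len(\gamma)+O(\eps)$. Let $\eps\to0$.
\end{proof}

\section{Proof of Lemma~\ref{lem:approx}}\label{sec:approx}

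Let $0<\eps<\frac18$ and $M_0=2+\sup_{x\in R_\infty}|x|$. Choose an open set $U\subset\{|x|<M_0\}$ that contains $R_\infty$ and the closed unit disc, with $|U|\le\area(\gamma)+\eps$. We construct $Z\subset\{|x|\ge1-\eps\}$ satisfying (i)--(iii) with errors $O(\eps)$ and with radius $M_0+1$. A dilation by $(1-\eps)^{-1}$ and a change of $\eps$ then give the lemma with $M=2M_0+2$. Implied constants depend only on $\sigma$, $T$ and $M_0$. The parameter $\delta>0$ is taken sufficiently small in terms of these, $\eps$ and $U$.

\emph{Step 1: covering the barrier.}
Put $t_j=j\delta$, and let $N$ be least with $t_N\ge2T$. Put $G=\gamma(t_N)$, $E_1=\gamma(t_1)$, and $E_j=\gamma(t_j)\setminus\gamma(t_{j-1})$ for $2\le j\le N$.

At almost every $x\in E_j$, the set $E_j$ has an approximate tangent line and $G$ has density one \cite[Ch.~2]{AFP}. Let $B$ be the closed disc of radius $r$ about such a point, and $I$ its diameter along the tangent line. Let $Q$ be the open rhombus with long diagonal $I$ and short diagonal of length $2\delta r$. For all small $r$,
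\[
\HH(E_j\cap Q)\ge(1-\delta)2r,\qquad\HH(G\cap B)\le(1+\delta)2r .
\]
By the Vitali covering theorem, finitely many disjoint such discs $B_i$, with radii $r_i<\delta$, cover $G$ up to measure $\delta$. Denote the associated data by $I_i$, $Q_i$ and $j(i)$.

The set $G\setminus\bigcup_i(E_{j(i)}\cap Q_i)$ has measure $O(\delta)$. Cover it by open squares $S_1,S_2,\dots$ of total perimeter $O(\delta)$. For every $j\le N$,
\begin{equation}\label{eq:cover}
\gamma(t_j)\subset\bigcup_{j(i)\le j}Q_i\cup\bigcup_mS_m,\qquad\sum_{j(i)\le j}\HH(I_i)\le\frac{\HH(\gamma(t_j))}{1-\delta}.
\end{equation}

Let $W_i\subset B_i$ be the closed square with diagonal $I_i$. Use orthonormal coordinates $(\xi,\zeta)$ centred at the centre of $B_i$, with $I_i$ on the $\xi$-axis. On $W_i\setminus I_i$ define
\[
\Psi(\xi,\zeta)=\bigl(\xi,\ (1-\delta)\zeta+\delta(r_i-|\xi|)\operatorname{sign}\zeta\bigr),
\]
and let $\Psi$ be the identity outside the squares $W_i$. This map opens each slit $I_i$ into $\overline{Q_i}$. It is locally $(1+\delta)$-Lipschitz and moves points by less than $\delta$. Its inverse extends to a $2$-Lipschitz surjection $\Phi$ of the plane, with Jacobian at most $(1-\delta)^{-1}$. Choose open squares $S_m'\supset\Phi(S_m)$ of total perimeter $O(\delta)$.

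\emph{Step 2: the polygonal barrier.}
Fix an integer $\nu\ge1$ and put
\[
P_j=\Bigl(\bigcup_{j(i)\le j}I_i\cup\bigcup_{m\le\nu}(\partial S_m\cup\partial S_m')\Bigr)\cap\{|x|\ge1-\eps\},\qquad\tau_j=t_{j-1}+1-4\eps .
\]
We keep only the walls that are built ahead of the fire. Set $Z_0=\emptyset$ and
\[
Z_j=Z_{j-1}\cup\bigl(P_j\setminus\{u_{j-1}<\tau_j\}\bigr),\qquad Z=Z_N,
\]
where $u_{j-1}$ is the arrival time for $Z_{j-1}$. The removed sets are open and semialgebraic, so each $Z_j$ is polygonal. Also $P_1\subset Z$.

Walls added at step $j$ or later lie outside $\{u_{j-1}<\tau_j\}$. So this set equals $\{u<\tau_j\}$, and
\begin{equation}\label{eq:trim}
u<\tau_j\ \text{ on }P_j\setminus Z,\qquad a\ge\tau_j\ \text{ on }Z\setminus Z_{j-1}.
\end{equation}
For $t\ge\tau_1$, let $j\le N$ be largest with $\tau_j\le t$. By \eqref{eq:trim} and \eqref{eq:cover},
\[
C(t)\le\HH(P_j)\le\sigma t_j+O(\delta)\le\sigma(t-1)+O(\eps).
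\]
Likewise $\HH(Z)\le\HH(G)+O(\delta)$. This gives (i) and (ii), uniformly in $\nu$.

\emph{Step 3: the fire stays small.}
We claim that $\{u<T\}\subset U\cup\Phi(U)$ for some $\nu$. This implies (iii). Indeed, $\Phi$ moves points by less than $\delta$, and $|\Phi(U)|\le|U|/(1-\delta)$. Moreover $\Phi(U)$ contains every point of $U$ at distance more than $\delta$ from $\partial U$. So $|U\cup\Phi(U)|\le|U|+\eps$ for small $\delta$.

Suppose the claim fails for every $\nu$. Then for each $\nu$ there is a point $p\notin U\cup\Phi(U)$ with $u(p)<T$. Take a unit-speed path $y$ from $0$ to $p$ that avoids $Z$ and has length less than $u(p)+\delta$. Then $u(y(t))\ge t-\delta$. By \eqref{eq:trim}, $y$ avoids $P_j$ from time $\tau_j+\delta$ on.

The path cannot stay in the interior of $W_i$ for a time interval of length $\eps-\delta$. Otherwise Lemma~\ref{lem:detour}, applied to $(Z\cap W_i)\cup\partial W_i$, would replace that portion by one of length $O(\delta)$. So we can choose a time
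\[
s_i\in[\tau_{j(i)}+\delta,\ \tau_{j(i)}+\eps]\quad\text{with}\quad y(s_i)\notin\operatorname{int}W_i .
\]
If $y$ ends before time $\tau_{j(i)}+\eps$, put $s_i=\infty$ instead.

Let $t^*\ge1-\eps$ be the last time with $|y|=1-\eps$, and keep only the part of $y$ after $t^*$. This part has diameter at least $\eps$ and misses the boundaries of the squares $S_m,S_m'$ for $m\le\nu$. These squares have size $O(\delta)$, so it misses the squares too.

Replace $y(t)$ by $\Psi(y(t))$ whenever $y(t)\in W_i$ and $t\ge s_i$. By the choice of the times $s_i$, the new path is continuous and $(1+\delta)$-Lipschitz. Reparametrize it by $s=(1+\delta)(t-t^*)$, and call it $x_\nu(s)$. Note that $t\ge s+1-2\eps$. The path $x_\nu$ has the following properties.
\begin{itemize}
\item It is $1$-Lipschitz and has duration at most $t_N$.
\item It starts in $\{|x|\le1-\eps/2\}$ and ends outside $U$.
\item It avoids $S_1,\dots,S_\nu$.
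\item It avoids $Q_i$ at all times $s\ge t_{j(i)-1}-\eps$.
\end{itemize}
By the Arzel\`a--Ascoli theorem, a subsequence converges as $\nu\to\infty$. The sets $S_m$, $Q_i$ and $U$ are open, so the limit has the same properties and avoids every $S_m$. By \eqref{eq:cover}, it is a fire path for $\gamma$. It ends outside $U\supset R_\infty$, a contradiction. \qed

\end{document}
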